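\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{assum}[prop]{Assumption}
\newtheorem{rem}[prop]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ts}{\mathsf T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\rD}{\mathrm D}
\newcommand{\rI}{\mathrm I}
\newcommand{\KL}{\mathrm D_{\mathrm{KL}}}

\title{Entropy contraction for degenerate stochastic differential equations\\ via an auxiliary gradient flow}
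\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For reversible degenerate diffusions, positive curvature in the generalized Gamma $z$ calculus is known to give a log-Sobolev inequality with an extra vertical Fisher information. We remove the vertical term and keep the constant. This holds under the curvature condition of Feng and Li when the two Gamma operators commute, and in general once their correction term is halved. Their unmodified condition gives contraction of the power entropies of orders $\alpha\in[4/3,2]$, and this range is optimal. It follows that a positive Baudoin--Garofalo curvature bound implies a dimension-free horizontal log-Sobolev inequality. On compact totally geodesic Yang--Mills foliations, we obtain the sharp Lichnerowicz constant. The proofs dissipate the horizontal Fisher information along an auxiliary flow.
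\end{abstract}

\tableofcontents

\section{Introduction}
Let $x_t$ solve the Stratonovich stochastic differential equation (SDE)
\begin{equation}\label{sde}
dx_t=b(x_t)\,dt+\sqrt2\,a(x_t)\circ dB_t .
\end{equation}
The columns of $a$ are bracket generating, but need not span the tangent space. The drift $b$ makes the process reversible for a probability measure $\pi$. We ask whether a curvature bound forces the entropy of the law $\rho_t$ to contract, as it does in the non-degenerate theory of Bakry and \'Emery \cite{BE}.

Feng and Li \cite{FL} add directions $z$ to the Fisher information $\rI_a$, and differentiate $\rI_{a,z}=\rI_a+\rI_z$ along \eqref{sde}. Under an algebraic assumption and a matrix bound $\mathfrak R\succeq\kappa(aa^\ts+zz^\ts)$, their argument gives $\rI_{a,z}(\rho_t)\le e^{-2\kappa t}\rI_{a,z}(\rho_0)$. Hence
\begin{equation}\label{old}
\KL(\rho\|\pi)\le\frac{\rI_a(\rho)+\rI_z(\rho)}{2\kappa},\qquad
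\KL(\rho_t\|\pi)\le\frac{e^{-2\kappa t}}{2\kappa}\,\rI_{a,z}(\rho_0).
\end{equation}
The SDE dissipates entropy at the rate $\rI_a$, so the first inequality does not yield a contraction. The second requires derivatives of $\rho_0$ in directions that carry no noise.

In this paper we replace \eqref{old} by
\begin{equation}\label{new}
\KL(\rho\|\pi)\le\frac{\rI_a(\rho)}{2\kappa},\qquad
\KL(\rho_t\|\pi)\le e^{-2\kappa t}\,\KL(\rho_0\|\pi),
\end{equation}
with the same $\kappa$. The hypothesis of \cite{FL} suffices when the Gamma operators of $a$ and $z$ commute. Otherwise, the operator in \cite{FL} contains a correction term, which we multiply by a parameter $\theta$. For each $\theta$ we find exactly which power entropies contract at rate $2\kappa$. The value $\theta=\frac12$ gives \eqref{new}. The value $\theta=1$ of \cite{FL} gives the orders from $4/3$ to $2$. On non-compact spaces we use a completeness assumption to integrate by parts.

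Theorem 2 of \cite{FL} also states the bound $\|\rho_t-\pi\|_{L^1}\le\sqrt{2\KL(\rho_0\|\pi)}\,e^{-\kappa t}$. Its proof gives the prefactor $\sqrt{\rI_{a,z}(\rho_0)/\kappa}$ instead, which is the form stated in the sequel \cite{FL2}. We prove the bound with the entropy prefactor for $\theta=\frac12$. For $\theta=1$ we give a counterexample on the Heisenberg group.

The closest earlier result is due to Baudoin and Bonnefont \cite{BB}. They work under the commutation hypothesis and the curvature-dimension inequality of Baudoin and Garofalo \cite{BG}. For positive curvature, they prove the horizontal Poincar\'e inequality and the first inequality in \eqref{old}. They also obtain a horizontal log-Sobolev inequality in two cases: under Gaussian integrability of the distance, with a non-explicit constant, and for a finite dimension parameter, with a constant depending on it. Corollary \ref{cor:cd} needs neither, and its constant is their Poincar\'e constant. Baudoin and Kim \cite{BK} prove a sharp Lichnerowicz bound for the spectral gap, and Theorem \ref{thm3} shows that the log-Sobolev constant obeys the same bound.

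More recently, Baudoin and Yang \cite{BY} derived Bochner formulas, spectral gaps and gradient bounds on general foliations. Entropy decay for sub-Laplacians on compact spaces is obtained from mixing times in \cite{GJLL}. The H.-Q. Li gradient bound on all Carnot groups is proved in \cite{LY}. These results do not give \eqref{new} at the curvature rate.

Our method exchanges the roles of the functional and the flow. We differentiate $\rI_a$ along the gradient flow of the entropy for $aa^\ts+zz^\ts$. Formally, the curvature bound with $\theta=\frac12$ then reads
\[
\frac{d}{ds}\rI_a\le-2\kappa\,\rI_{a,z}=2\kappa\,\frac{d}{ds}\KL ,
\]
and integration over $s\in(0,\infty)$ gives \eqref{new}. The idea is related to the flow interchange of Matthes, McCann and Savar\'e \cite{MMS}, and to the mixed Gamma two operator in \cite{ISV}. It was suggested by the theorem of Caputo, M\"unch and Salez \cite{CMS}, who deduce entropy contraction of Markov chains from contraction in an arbitrary metric. To treat every $\theta$ we use nonlinear flows, as in \cite{DEL}, and Bakry's method of testing a curvature inequality on quadratic expressions (see \cite{BGL}).

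Section \ref{sec:main} states the results, and Section \ref{sec:ex} gives examples. Section \ref{sec:flow} contains the Lyapunov analysis along the auxiliary flow. The Gamma calculus and the proofs of Theorems \ref{thm1} and \ref{thm2} are in Section \ref{sec:gamma}. Section \ref{sec:sharp} treats optimal constants and exponents.

\section{Main results}\label{sec:main}
\subsection{Setting}
Let $M$ be a connected smooth manifold without boundary, and let $\pi$ be a probability measure with a smooth positive density. Integrals, norms $\|\cdot\|_p$ and the divergence $\dv$ refer to $\pi$. Let
\[
a=(X_1,\dots,X_n),\qquad z=(Z_1,\dots,Z_m)
\]
be families of smooth vector fields, with $a$ bracket generating. We do not require $n+m=\dim M$. Put
\[
A=aa^\ts=\sum_iX_i\otimes X_i,\qquad G=aa^\ts+zz^\ts,\qquad \delta_i=\dv X_i .
\]
For a symmetric tensor $Q\colon T^*M\to TM$, write
\[
\Gamma_Q(f,g)=\la df,Q\,dg\ra,\qquad \Gamma_Qf=\Gamma_Q(f,f),\qquad L_Qf=\dv(Q\,df).
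\]
We abbreviate $\Gamma=\Gamma_A$ and $L=L_A=\sum_i(X_i^2+\delta_iX_i)$. Then $L$ generates \eqref{sde} with $b=\sum_i\delta_iX_i$. On $\R^{n+m}$, this is the drift considered in \cite{FL}.

Let $\cE(u)=\int\Gamma u$. Its domain $\mathcal D$ is the closure of $C_c^\infty(M)$ in the form norm, and its semigroup is $P_t$. If $\rho_0=f_0\pi$, then $\rho_t=(P_tf_0)\pi$. For a probability measure $\rho=f\pi$, set $\rI_a(\rho)=\int\Gamma f/f$, $\rI_{a,z}(\rho)=\int\Gamma_Gf/f$, and
\[
\rD_\alpha(\rho)=\frac{\int f^\alpha-1}{\alpha(\alpha-1)}\quad(1<\alpha\le2),\qquad
\rD_1(\rho)=\KL(\rho\|\pi)=\int f\log f .
\]
For $1\le p<2$, the horizontal version of Beckner's inequality \cite{Be} is
\[
\mathbf B_p(\lambda):\qquad \lambda\,\frac{\|u\|_2^2-\|u\|_p^2}{2-p}\le\cE(u)\quad\text{for all }u\in\mathcal D .
\]
Its limit $\mathbf B_2(\lambda)$ is the log-Sobolev inequality $\lambda\Ent(u^2)\le2\cE(u)$, where $\Ent(u^2)=\int u^2\log(u^2/\|u\|_2^2)$. By density and Fatou's lemma, it is enough to check these inequalities on $C_c^\infty(M)$. For such $u$, the left side is continuous in $p\in[1,2]$.

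\subsection{Curvature condition and convergence}
Define
\[
\Gamma_2^Q(f)=\tfrac12L\Gamma_Qf-\Gamma_Q(f,Lf),\qquad
T(df)=\Gamma_G(f,\Gamma f)-\Gamma(f,\Gamma_Gf).
\]
Second derivatives cancel in $T$, so $T$ is a cubic form on $T^*M$. We write $T'(\eta)\xi$ for its derivative at $\eta$ in the direction $\xi$. The commutation hypothesis of \cite{BG} is $T=0$.

\begin{defn}[Curvature condition]
Let $\theta\in\R$. A \emph{$\theta$-corrector} is a smooth map $J\colon T^*M\to TM$, homogeneous quadratic on each fibre, such that $\la\eta,J(\eta)\ra=\theta\,T(\eta)$. We say that $\mathbf C_\theta(\kappa)$ holds if, for some $\theta$-corrector,
\begin{equation}\label{C}
\Gamma_2^G(f)+\dv J(df)\ge\kappa\,\Gamma_Gf\qquad\text{for all }f\in C^\infty(M).
\end{equation}
\end{defn}

\begin{rem}[The condition of Feng and Li]\label{rem:FL}
On $\R^{n+m}$, the operator $\Gamma_2+\Gamma_2^{z,\pi}$ of \cite{FL} is the left side of \eqref{C} for the $1$-corrector
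\[
J_{\rm FL}(\eta)=zz^\ts\big(\eta^\ts\partial_k(aa^\ts)\eta\big)_k-aa^\ts\big(\eta^\ts\partial_k(zz^\ts)\eta\big)_k .
\]
By their Bochner formula, their algebraic assumption and the bound $\mathfrak R\succeq\kappa G$ imply $\mathbf C_1(\kappa)$.

Conversely, suppose that \eqref{C} holds with $J_{\rm FL}$. For fixed $df$, its left side is a quadratic polynomial in the Hessian of $f$ that is bounded below. It therefore has a minimizer that is linear in $df$. Take both vectors $\Lambda_1,\Lambda_2$ of \cite{FL} to be the negative of this minimizer. Then their assumption holds and $\mathfrak R$ is the minimum value, so $\mathfrak R\succeq\kappa G$.

Note that $\frac12J_{\rm FL}$ is a $\frac12$-corrector. If $T=0$, all the conditions $\mathbf C_\theta(\kappa)$ coincide.
\end{rem}

The first theorem gives a matrix criterion for $\mathbf C_\theta(\kappa)$ and needs no structure assumption. Let $S_i=\mathcal L_{X_i}G$ be the Lie derivative, and let $\Omega_1,\dots,\Omega_n\colon T^*M\to TM$ be any smooth skew-symmetric tensors. Put
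\begin{gather*}
N(\eta)=\sum_iS_i(\eta,\eta)X_i,\qquad
J_\theta(\eta)=-\theta N(\eta)+\sum_i\eta(X_i)\,\Omega_i\eta,\qquad
\Lambda_i=(1-\theta)S_i+\tfrac12\Omega_i,\\
\mathfrak r(df)=\sum_i\Big\{(\tfrac12-\theta)(\mathcal L_{X_i}S_i+\delta_iS_i)(df,df)+X_if\,\big[\dv(\Omega_i\,df)-\Gamma_G(\delta_i,f)\big]\Big\}.
\end{gather*}
Since $\Omega_i$ is skew, $\mathfrak r$ is a quadratic form in $df$.

\begin{theorem}[Bochner formula]\label{thm1}
The map $J_\theta$ is a $\theta$-corrector, and
\begin{equation}\label{bochner}
\Gamma_2^G(f)+\dv J_\theta(df)=\sum_i\Big\{\Gamma_G(X_if)+2\la dX_if,\Lambda_i\,df\ra\Big\}+\mathfrak r(df).
\end{equation}
Suppose in addition that $(E_1,\dots,E_{n+m})=(a,z)$ is a frame. Write $\Lambda_i\,df=\sum_k\Lambda_{ik}E_k$ and $\Xi_{ik}=E_kX_if+\Lambda_{ik}$. Then \eqref{bochner} equals $\|\mathfrak{Hess}f\|^2+\mathfrak R_\theta(df,df)$, where
\begin{align*}
\|\mathfrak{Hess}f\|^2&=\frac14\sum_{i,j\le n}(\Xi_{ij}+\Xi_{ji})^2+\sum_{i\le n<k}\Xi_{ik}^2,\\
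\mathfrak R_\theta(df,df)&=\frac14\sum_{i,j\le n}\big([X_j,X_i]f+\Lambda_{ij}-\Lambda_{ji}\big)^2-\sum_{i,k}\Lambda_{ik}^2+\mathfrak r(df).
\end{align*}
In particular, $\mathfrak R_\theta\succeq\kappa G$ implies $\mathbf C_\theta(\kappa)$.
\end{theorem}

\begin{assum}[Completeness]\label{H}
There are $\chi_j\in C_c^\infty(M;[0,1])$ with $\chi_j\to1$ pointwise, and uniformly bounded measurable functions $e_j\ge0$ with $e_j\to0$ pointwise, such that for every covector $\eta$,
\[
\Gamma_G\chi_j\le e_j^2,\qquad |\la d\chi_j,J(\eta)\ra|+|\theta\,T'(\eta)\,d\chi_j|\le e_j\,\la\eta,G\eta\ra .
\]
\end{assum}

This is automatic on compact manifolds. It also holds if $G^{-1}$ is a complete Riemannian metric and the norms of $J$ and $T$ grow at most linearly. It places no bound on the drift. We can now state the main theorem.

\begin{theorem}[Entropy contraction and convergence in $L^1$]\label{thm2}
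Suppose that $\mathbf C_\theta(\kappa)$ holds with $\kappa>0$, for a corrector satisfying Assumption \ref{H}. Put
\[
p_\theta=1+\frac1{1+(2\theta-1)^2}.
\]
Then $\mathbf B_p(\kappa)$ holds for $1\le p\le p_\theta$. For $2/p_\theta\le\alpha\le2$, every initial density and every $t\ge0$,
\begin{equation}\label{decay}
\rD_\alpha(\rho_t)\le e^{-2\kappa t}\,\rD_\alpha(\rho_0),\qquad
\|\rho_t-\pi\|_{L^1}\le\sqrt{2\rD_\alpha(\rho_0)}\;e^{-\kappa t}.
\end{equation}
In particular:
\begin{enumerate}
\item[(i)] if $\theta=\frac12$, or if $T=0$, then both inequalities in \eqref{new} hold, and so does \eqref{decay} for all $\alpha\in[1,2]$;
\item[(ii)] if $\theta=1$, as in \cite{FL}, or if $\theta=0$, then \eqref{decay} holds for all $\alpha\in[\frac43,2]$.
\end{enumerate}
\end{theorem}

The rate is attained by the Ornstein--Uhlenbeck process. Proposition \ref{prop:opt} shows that $p_\theta$ is optimal.

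\begin{cor}[Dimension-free log-Sobolev inequality]\label{cor:cd}
Put $Z=zz^\ts$. Suppose that $T=0$, and that there are $\chi_j\in C_c^\infty(M;[0,1])$ with $\chi_j\to1$ and $\|\Gamma_G\chi_j\|_\infty\to0$. Assume the Baudoin--Garofalo inequality $CD(k_1,k_2,k_3,\infty)$, that is,
\[
\Gamma_2^A(f)+\nu\,\Gamma_2^Z(f)\ge\Big(k_1-\frac{k_3}\nu\Big)\Gamma f+k_2\,\Gamma_Zf\qquad\text{for all $f$ and all }\nu>0,
\]
with $k_1,k_2>0$ and $k_3\ge0$. Then
\[
\Ent(u^2)\le\frac{2(k_2+k_3)}{k_1k_2}\int\Gamma u,\qquad u\in\mathcal D .
\]
\end{cor}

In \cite{BB}, this inequality has $\Gamma u+\frac{k_2+k_3}{k_1}\Gamma_Zu$ in place of $\Gamma u$. By Gross's theorem (see \cite{BGL}), the corollary also gives hypercontractivity of $P_t$.

The method reaches sharp constants in finite dimension. Let $M$ be a compact connected Riemannian manifold with normalized volume $\pi$. Suppose it carries a foliation with bundle-like metric and totally geodesic leaves, of positive dimension and of codimension $n$. Let $A$ and $Z$ be the horizontal and vertical parts of the cometric, so that $L$ is the horizontal Laplacian. A partition of unity writes $A$ and $Z$ as finite sums of squares.

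A \emph{normal frame at $x$} is the horizontal lift $X_1,\dots,X_n$ of an orthonormal frame on the local leaf space whose covariant derivatives vanish at the image of $x$. Let $F_{ij}$ be the vertical part of $[X_i,X_j]$, and let $\mathrm{Ric}_H$ be the Ricci tensor of the local leaf space. The foliation is \emph{Yang--Mills} if $\sum_j[X_j,F_{ji}](x)=0$ for all $x$ and $i$, in a normal frame at $x$.

\begin{theorem}[Lichnerowicz bound for the log-Sobolev constant]\label{thm3}
Let the foliation be Yang--Mills. Suppose that there are $K_1,K_2,K_3>0$ such that, for horizontal $\xi=\sum_i\xi_iX_i$ and vertical $v$,
\[
\mathrm{Ric}_H(\xi,\xi)\ge K_1|\xi|^2,\qquad \sum_{i,j}\la F_{ij},v\ra^2\ge K_2|v|^2,\qquad \sum_j\Big|\sum_i\xi_iF_{ij}\Big|^2\le K_3|\xi|^2 .
\]
Then $\mathbf B_p(\lambda)$ holds for all $p\in[1,2]$, where
\[
\lambda=\frac{K_1}{1-\frac1n+\frac{3K_3}{K_2}} .
\]
Hence \eqref{decay} holds with $\kappa=\lambda$ for all $\alpha\in[1,2]$.
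\end{theorem}

For manifolds with transverse symmetries, the case $p=1$ is the eigenvalue bound of \cite{BK}.

\section{Examples}\label{sec:ex}
\subsection{Hopf fibrations}
Consider the unit sphere $\mathbb S^{n+m}$ fibred by great $m$-spheres, with $(n,m)=(2k,1)$, $(4k,3)$ or $(8,7)$. By O'Neill's formulas \cite[Chapter 9]{Besse}, these foliations are Yang--Mills, with
\[
K_1=n-1+3m,\qquad K_2=4n,\qquad K_3=4m .
\]
Theorem \ref{thm3} gives $\lambda=n$. A coordinate function $f$ satisfies $Lf=-(n+m)f+mf=-nf$. Testing $\mathbf B_p$ on $1+\varepsilon f$ shows that $\lambda$ is optimal for every $p$.

Sharp Sobolev inequalities are known on these spheres \cite{FrL,CLZ} and on positively curved Sasakian manifolds \cite{MOW}, and we claim no novelty in those cases. Theorem \ref{thm3} uses no complex or conformal structure.

\subsection{The group $SU(2)$ and a non-compact extension}
Let $E_1,E_2,E_3$ be left-invariant fields on $SU(2)$ with $[E_1,E_2]=E_3$ and its cyclic permutations. Write $f_k=E_kf$. Take $a=(E_1,E_2)$, $z=E_3$ and the Haar measure. Then $S_i=0$ and $\delta_i=0$. With
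\[
\Omega_1df=\tfrac14(f_3E_2-f_2E_3),\qquad \Omega_2df=\tfrac14(f_1E_3-f_3E_1),
\]
Theorem \ref{thm1} gives $\mathfrak R_{1/2}(df,df)=\frac{15}{64}(f_1^2+f_2^2)+\frac14f_3^2$. This tensor depends continuously on the $2$-jets of $a$, $z$ and $\log\pi$. So \eqref{new} holds with $\kappa=\frac15$ for all $C^2$-small perturbations of these data. The perturbations need not satisfy $T=0$.

Next, let $M=SU(2)\times\R$, with real coordinate $w$, and let $\pi$ have density proportional to $e^{-w^2/8}$. Take
\[
a=(E_1,E_2,E_3+\partial_w),\qquad z=(E_1,E_2,E_3-\partial_w).
\]
Then $\Gamma_Gf=2(f_1^2+f_2^2+f_3^2+f_w^2)$, $S_i=0$, and $(\delta_1,\delta_2,\delta_3)=(0,0,-w/4)$. Use \eqref{bochner} with $\Omega_i=0$, and keep only the skew part of $(X_jX_if)$. This gives
\[
\Gamma_2^G(f)\ge\tfrac12(f_1^2+f_2^2+f_3^2)+\tfrac12f_w(f_3+f_w)\ge\tfrac18\Gamma_Gf .
\]
Thus \eqref{new} holds with $\kappa=\frac18$ for this degenerate SDE with unbounded drift.

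\subsection{Heisenberg group}
We show that $\mathbf C_1(\kappa)$ does not imply the $L^1$ bound with the prefactor $\sqrt{2\KL}$, even in the first example of \cite{FL}. On $\R^3$ with coordinates $(x,y,w)$, let
\[
X_1=\partial_x-\tfrac y2\partial_w,\qquad X_2=\partial_y+\tfrac x2\partial_w,\qquad z=\sqrt s\,\partial_w,\qquad \pi\propto e^{-V}.
\]
With $\tau=(x^2+y^2)/4$ and $\delta=1/40$, choose
\begin{gather*}
V=2\tau+\tau^2+U(w),\qquad s=\phi(w)g(\tau)+\tau,\\
U=2\log\cosh(\delta w),\qquad \phi=\frac{\cosh(\delta w)}{4\delta^2},\qquad g=1+\frac{\delta^2}4e^{-\tau}.
\end{gather*}

\begin{prop}\label{prop:heis}
Inequality \eqref{C} holds with $J=J_{\rm FL}$ and $\kappa=\delta^2/64$. However, there are no $C,\lambda>0$ such that $\|\rho_t-\pi\|_{L^1}\le C\sqrt{\KL(\rho_0\|\pi)}\,e^{-\lambda t}$ for all $t\ge0$ and all smooth positive $\rho_0$.
\end{prop}

By Remark \ref{rem:FL}, the example satisfies the hypotheses of \cite[Theorem 2]{FL}.

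\begin{proof}
\textbf{Step 1: The curvature tensor.} Write $\nabla_H=(X_1,X_2)$, $\xi=\nabla_Hf$, $\zeta=\partial_wf$, $\mathbf x=(x,y)$, and $(v_1,v_2)^\perp=(-v_2,v_1)$. We have $[X_1,X_2]=\partial_w$ and $J_{\rm FL}(df)=-\zeta^2A\,ds$. Commuting $L$ with $X_1$, $X_2$ and $\partial_w$ gives
\begin{align*}
\Gamma_2^A(f)&=\sum_{i,j}(X_jX_if)^2+2(\xi_2X_1\zeta-\xi_1X_2\zeta)+\sum_{i,j}\xi_i\xi_jX_iX_jV-\zeta\,\xi\cdot(\nabla_HV)^\perp,\\
\Gamma_2^{zz^\ts}(f)&+\dv J_{\rm FL}(df)=s\,|\nabla_H\zeta|^2-\tfrac12\zeta^2Ls+s\,\zeta\,\xi\cdot\nabla_H\partial_wV .
\end{align*}
Put $k=1+\tau$. Then $\nabla_HV=k\mathbf x+\frac12U'\mathbf x^\perp$ and $\sum\xi_i\xi_jX_iX_jV\ge k|\xi|^2$. Also $\sum(X_jX_if)^2\ge\frac12\zeta^2$. Completing the square in $\nabla_H\zeta$, we get
\[
\Gamma_2^G(f)+\dv J_{\rm FL}(df)-\kappa\Gamma_Gf\ge(k-\varepsilon)|\xi|^2+\zeta\,\xi\cdot\mathbf c+\tfrac12(1-Ls-2\kappa s)\zeta^2,
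\]
where $\varepsilon=1/s+\kappa\le5\delta^2$ and $\mathbf c=(\frac12sU''-k)\mathbf x^\perp+\frac12U'\mathbf x$. It is enough to show that
\begin{equation}\label{disc}
1-Ls-2\kappa s\ge\frac{2\tau}{k-\varepsilon}\Big[(k-\tfrac12sU'')^2+\tfrac14U'^2\Big].
\end{equation}

\textbf{Step 2: Proof of \eqref{disc}.} We have $|U'|\le2\delta$ and $0\le sU''\le\frac12g+2\delta^2\tau\le k$. So the right side of \eqref{disc} is at most
\[
2\tau\big(k-\tfrac34sU''+2\varepsilon+2\delta^2\big)\le2k\tau-\tau\phi gU''+24\delta^2\tau .
\]
On functions of $(\tau,w)$,
\[
L=\tau\partial_\tau^2+(1-2k\tau)\partial_\tau+\tau(\partial_w^2-U'\partial_w).
\]
Moreover $\phi''-U'\phi'=\phi U''-\delta^2\phi$. Therefore
\[
1-Ls=2k\tau-\tau\phi gU''+\delta^2\phi\Big[\tau g+\tfrac14e^{-\tau}(1-3\tau-2\tau^2)\Big].
\]
Since $(3+2\tau)e^{-\tau}\le3$, the bracket is at least $\frac14(\tau+e^{-\tau})\ge\frac18(1+\tau)$. Finally, $s\le2\phi(1+\tau)$ and $\delta^2\phi\ge\frac14$. So each of $2\kappa s$ and $24\delta^2\tau$ is at most $\frac1{16}\delta^2\phi(1+\tau)$. This proves \eqref{disc}.

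\textbf{Step 3: Slow convergence.} Let $\rho_0$ be the translate of $\pi$ by $R$ in the variable $w$. Then $\KL(\rho_0\|\pi)\le2\delta R$. We have $L\tau\le1$, $|Lw|\le2\delta\tau$ and $\Gamma w=\tau$. By It\^o's formula, the process does not explode, $\mathbb E\tau_t\le\mathbb E\tau_0+t$, and $\mathbb E|w_t-w_0|\le C'(1+t^2)$ with $C'$ independent of $R$.

Take $t=R^{1/3}$ and let $R\to\infty$. Then $\rho_t(w>R/2)\to1$, while $\pi(w>R/2)\to0$. Hence $\|\rho_t-\pi\|_{L^1}\to2$, although $\sqrt{2\delta R}\,e^{-\lambda t}\to0$.
\end{proof}

\section{Lyapunov analysis along an auxiliary flow}\label{sec:flow}
In this section, $Q=cA+\tilde z\tilde z^\ts$, where $c>0$ is a constant and $\tilde z$ is a finite family of smooth vector fields. Fix $p\in(1,2)$ and $r>-p$, and define
\[
\cN_Qu=u^r\Big(L_Qu+(p-1+r)\frac{\Gamma_Qu}u\Big)=\frac{u^{1-p}}{p+r}\,L_Q(u^{p+r}).
\]
This expression is linear in $Q$. The auxiliary flow is $\partial_su=\cN_Qu$. In the limiting case $p=2$, $r=0$, the density $u^2$ follows the gradient flow of $\KL$ in the density manifold built from $Q$. We use an implicit time discretization, so that only stationary regularity theory is needed.

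Call $u$ \emph{admissible} if it is smooth, $0<\inf u\le\sup u<\infty$, the function $\cN_Qu$ is bounded, and $\int\Gamma_Qu+\int\Gamma_Q(\cN_Qu)<\infty$.

\begin{prop}\label{prop:flow}
Let $\lambda>0$. Suppose that every admissible $u$ satisfies
\begin{equation}\label{diss}
-\int\Gamma(u,\cN_Qu)\ge\lambda\int u^r\,\Gamma_Qu .
\end{equation}
Then $\mathbf B_p(\lambda)$ holds.
\end{prop}

We use two standard facts.
\begin{itemize}
\item By H\"ormander's theorem \cite{Ho}, on each relatively compact open set there is $\epsilon>0$ with the following properties. Test functions satisfy $\|v\|_{H^\epsilon}^2\le C\int(\Gamma_Qv+v^2)$, and $L_Qv\in H^s_{\rm loc}$ implies $v\in H^{s+\epsilon}_{\rm loc}$.
\item For $s\ge0$, the space $H^s_{\rm loc}\cap L^\infty$ is stable under composition with smooth functions \cite[Chapter 5]{RS}.
\end{itemize}

\begin{proof}
Let $u_0=\sqrt{\varphi^2+\varepsilon}$, where $\varphi\in C_c^\infty(M)$ and $\varepsilon>0$. Put $\gamma=1+r/p>0$, $f_0=u_0^p$ and $v_0=f_0^\gamma$. Choose $0<c_0<c_1$ with $c_0\le f_0\le c_1$, and fix a time step $h>0$.

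\textbf{Step 1: The discrete flow.} Let $\mathcal W$ be the Hilbert space of functions in $L^2$ whose distributional derivatives along $a$ and $\tilde z$ lie in $L^2$. Choose a smooth function $\Phi$ on $\R$, with $\Phi''$ between two positive constants, such that $\Phi'(v)=v^{1/\gamma}$ on $[c_0^\gamma,c_1^\gamma]$. Given a smooth $f_{j-1}$ with values in $[c_0,c_1]$, let $v_j$ minimize the coercive convex functional
\[
v\mapsto\int\Big(\frac h2\Gamma_Qv+\Phi(v)-f_{j-1}v\Big),\qquad v\in\mathcal W .
\]
With $f_j=\Phi'(v_j)$, the Euler--Lagrange equation is
\begin{equation}\label{EL}
\int(f_j-f_{j-1})\psi=-h\int\Gamma_Q(v_j,\psi),\qquad\psi\in\mathcal W .
\end{equation}
The tests $\psi=(v_j-c_1^\gamma)_+$ and $\psi=(c_0^\gamma-v_j)_+$ give $c_0\le f_j\le c_1$, so $v_j=f_j^\gamma$. The test $\psi=1$ gives $\int f_j=\int f_0$. Iterating the two facts above in the equation $hL_Qv_j=\Phi'(v_j)-f_{j-1}$ shows that $v_j$ is smooth. The function $u_j=f_j^{1/p}$ is admissible, because
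\[
\cN_Qu_j=\frac{u_j^{1-p}(f_j-f_{j-1})}{hp\gamma}.
\]

\textbf{Step 2: Dissipation of the horizontal energy.} We have $\Gamma(f^{1/p})=p^{-2}f^{2/p-2}\Gamma f$. This is a convex function of $(f,df)$, since $0\le2-2/p\le1$. Its tangent inequality at $f_j$ is
\[
\Gamma u_{j-1}\ge\Gamma u_j+2\Gamma\big(u_j,\tfrac1pu_j^{1-p}(f_{j-1}-f_j)\big)=\Gamma u_j-2h\gamma\,\Gamma(u_j,\cN_Qu_j).
\]
Put $d_j=2h\gamma\int u_j^r\,\Gamma_Qu_j$. By \eqref{diss}, $\cE(u_{j-1})-\cE(u_j)\ge\lambda d_j$. Hence
\begin{equation}\label{sumd}
\lambda\sum_{j\ge1}d_j\le\cE(u_0)\le\cE(\varphi).
\end{equation}

\textbf{Step 3: Dissipation of the entropy.} Apply Taylor's formula to $f^{2/p}$, and use \eqref{EL} with $\psi=\frac2pu_j^{2-p}$. This gives
\[
\|u_{j-1}\|_2^2-\|u_j\|_2^2\le(2-p)\,d_j+C\|f_j-f_{j-1}\|_2^2 .
\]
The test $\psi=v_j-v_{j-1}$ gives
\[
\|f_j-f_{j-1}\|_2^2\le Ch\int(\Gamma_Qv_{j-1}-\Gamma_Qv_j).
\]
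The constants do not depend on $h$ or $j$. Summing and using \eqref{sumd}, we get
\begin{equation}\label{almost}
\|u_0\|_2^2-\|u_j\|_2^2\le\frac{2-p}\lambda\,\cE(\varphi)+Ch\int\Gamma_Qv_0 .
\end{equation}

\textbf{Step 4: The limit.} By \eqref{sumd}, $\int\Gamma_Qu_j\to0$. By the subelliptic estimate and Rellich's theorem, a subsequence of $(u_j)$ converges almost everywhere and boundedly. The limit is annihilated, as a distribution, by the $X_i$ and hence by their brackets. It is therefore constant, and conservation of mass shows that it equals $\|u_0\|_p$. In \eqref{almost}, let $j\to\infty$ along this subsequence, then $h\to0$, and then $\varepsilon\to0$. This gives $\mathbf B_p(\lambda)$ for $\varphi$.
\end{proof}

The passage from $\mathbf B_p$ to convergence of the SDE is classical.

\begin{lem}\label{lem:decay}
Suppose that $1\in\mathcal D$ and that $\mathbf B_p(\kappa)$ holds for some $p\in[1,2]$. Then \eqref{decay} holds with $\alpha=2/p$.
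\end{lem}

\begin{proof}
Since $\cE(1)=0$, we have $P_t1=1$. If $f_0$ lies between two positive constants, then so does $f_t=P_tf_0$. For $t>0$, the chain rule gives
\[
\frac d{dt}\rD_\alpha(\rho_t)=-p^2\,\cE(f_t^{1/p})\le-2\kappa\,\rD_\alpha(\rho_t).
\]
For general $f_0$, truncate from above and below, normalize, and apply Fatou's lemma.

For the $L^1$ bound, let $\rho=f\pi$ and $g_s=1+s(f-1)$. Taylor's formula gives
\[
\rD_\alpha(\rho)=\int_0^1(1-s)\int(f-1)^2g_s^{\alpha-2}\,d\pi\,ds .
\]
By Jensen's inequality, $\int g_s^{2-\alpha}\le1$. By the Cauchy--Schwarz inequality, the inner integral is then at least $\|f-1\|_1^2$.
\end{proof}

\section{Gamma $z$ calculus with a corrector}\label{sec:gamma}
\subsection{Proof of Theorem \ref{thm1}}
The Leibniz rule for the Lie derivative is
\begin{equation}\label{leib}
X_i\Gamma_G(f,g)=S_i(df,dg)+\Gamma_G(X_if,g)+\Gamma_G(f,X_ig).
\end{equation}
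It gives $T(df)=-\sum_iX_if\,S_i(df,df)=-\la df,N(df)\ra$. So $J_\theta$ is a $\theta$-corrector. It also gives
\[
\tfrac12L\Gamma_Gf=\tfrac12\dv N(df)+\sum_i(X_i+\delta_i)\Gamma_G(f,X_if).
\]
Apply \eqref{leib} to the last term and subtract $\Gamma_G(f,Lf)$. The result is
\begin{equation}\label{G2}
\Gamma_2^G(f)=\tfrac12\dv N(df)+\sum_i\Big\{\Gamma_G(X_if)+S_i(df,dX_if)-X_if\,\Gamma_G(\delta_i,f)\Big\}.
\end{equation}
In addition,
\begin{align*}
\dv N(df)&=\sum_i\Big\{(\mathcal L_{X_i}S_i+\delta_iS_i)(df,df)+2S_i(df,dX_if)\Big\},\\
\dv(X_if\,\Omega_i\,df)&=\la dX_if,\Omega_i\,df\ra+X_if\,\dv(\Omega_i\,df).
\end{align*}
These identities give \eqref{bochner}. In a frame, the sum in \eqref{bochner} equals $\sum_{i,k}(\Xi_{ik}^2-\Lambda_{ik}^2)$. Splitting $(\Xi_{ij})_{i,j\le n}$ into its symmetric and skew parts completes the proof.\qed

\subsection{Proof of Theorem \ref{thm2} and Corollary \ref{cor:cd}}
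The proof rests on two lemmas. The first is a pointwise self-improvement of \eqref{C}.

\begin{lem}\label{lem:self}
Assume \eqref{C}. Let $u$ be smooth, and consider the vector fields $U=A\,du$ and $W=G\,du$. For a covector $\xi$, define
\begin{align*}
\ell(\xi)&=2\la\xi,A\,d\Gamma_Gu\ra+2\la\xi,[U,W]\ra+\la\xi,J(du)\ra+\theta\,T'(du)\xi,\\
\mathfrak q(\xi)&=\Gamma u\,\la\xi,G\xi\ra+\Gamma_Gu\,\la\xi,A\xi\ra+2\la\xi,U\ra\la\xi,W\ra .
\end{align*}
Then, at every point and for every $\xi$,
\begin{equation}\label{self}
\kappa\,\Gamma_Gu\le\Gamma_2^G(u)+\dv J(du)+\ell(\xi)+\mathfrak q(\xi).
\end{equation}
\end{lem}

The second lemma verifies \eqref{diss}. For $1<p<p_\theta$, put
\[
q=p-1,\qquad r=-2(2\theta-1)q,\qquad \sigma=-2\theta q,\qquad \mu=q(1-r)-\sigma^2 .
\]
The condition $p<p_\theta$ says that $q(1+(2\theta-1)^2)<1$. Therefore
\begin{equation}\label{mu}
\mu=q\big[1-q\big(1+(2\theta-1)^2\big)\big]>0,\qquad p+r>q\big(1+4(1-\theta)^2\big)>0 .
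\end{equation}

\begin{lem}\label{lem:key}
Assume \eqref{C} and Assumption \ref{H}. Let $Q=G+\varepsilon A$, where $\varepsilon>0$ and $\varepsilon(q+r)^2\le\mu$. Then every admissible $u$ satisfies
\[
-\int\Gamma(u,\cN_Qu)\ge\kappa\int u^r\,\Gamma_Gu .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $\Gamma_Q\le(1+\varepsilon)\Gamma_G$. So Lemma \ref{lem:key} and Proposition \ref{prop:flow} give $\mathbf B_p(\kappa/(1+\varepsilon))$ for $1<p<p_\theta$. Let $\varepsilon\to0$, and obtain the endpoints by continuity in $p$. By Assumption \ref{H}, $\chi_j\to1$ in the form norm, so $1\in\mathcal D$. Lemma \ref{lem:decay} now gives \eqref{decay}.

Finally, $p_{1/2}=2$ and $p_0=p_1=\frac32$. If $T=0$, the hypotheses do not depend on $\theta$, and we may take $\theta=\frac12$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cd}]
Take $\nu=(k_2+k_3)/k_1$ and replace $z$ by $\sqrt\nu\,z$. Then \eqref{C} and Assumption \ref{H} hold with $J=0$ and $\kappa=k_1k_2/(k_2+k_3)$. Apply Theorem \ref{thm2} with $\theta=\frac12$.
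\end{proof}

\subsection{Proof of Lemma \ref{lem:self}}
Fix a point $x$. Subtracting a constant, assume that $u(x)=0$. Choose a smooth $\psi$ with $\psi(x)=0$ and $d\psi(x)=\xi$. We apply \eqref{C} at $x$ to $u+\varphi$, where $\varphi=u\psi$. Put $\eta=du(x)$. Then $d\varphi(x)=0$, and the Hessian of $\varphi$ at $x$ is $\varphi_{kl}=\eta_k\xi_l+\xi_k\eta_l$. With summation over repeated indices,
\[
\Gamma_2^G(\varphi)(x)=A^{ij}G^{kl}\varphi_{ik}\varphi_{jl}=\mathfrak q(\xi).
\]
Next, $\Gamma_G(u,\varphi)=\psi\,\Gamma_Gu+u\,\Gamma_G(u,\psi)$ and $L\varphi=\psi Lu+uL\psi+2\Gamma(u,\psi)$. So the cross term in $\Gamma_2^G(u+\varphi)$ at $x$ is
\begin{align*}
L\Gamma_G(u,\varphi)-\Gamma_G(u,L\varphi)
&=2\Gamma(\psi,\Gamma_Gu)+2\Gamma(u,\Gamma_G(u,\psi))-2\Gamma_G(u,\Gamma(u,\psi))\\
&=2\Gamma(\psi,\Gamma_Gu)+2[U,W]\psi .
\end{align*}
Let $J'$ be the fibre derivative of $J$. At $x$, the divergence term changes by
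\[
\frac{\partial J^k}{\partial\eta_l}(\eta)\,\varphi_{kl}=\la\eta,J'(\eta)\xi\ra+2\la\xi,J(\eta)\ra=\theta\,T'(\eta)\xi+\la\xi,J(\eta)\ra .
\]
The last equality follows by differentiating $\la\eta,J(\eta)\ra=\theta T(\eta)$. Since $\Gamma_G(u+\varphi)=\Gamma_Gu$ at $x$, we obtain \eqref{self}.\qed

\subsection{Proof of Lemma \ref{lem:key}}
Write $\chi=\chi_j$ and $e=e_j$, and put
\[
g=\sqrt{\Gamma_Gu},\qquad \Theta=\sqrt{\Gamma u\;\Gamma_Gu},\qquad P=\Gamma(u,\Gamma_Gu),\qquad \mathcal I[F]=\int\chi^2u^rF .
\]
We abbreviate $T=T(du)$. The symbol $\simeq$ denotes equality up to an error bounded by
\begin{equation}\label{err}
\mathrm{Err}=C\int e\,\Big[\chi\,(|Lu|+\Theta)\,g+g+g^2\Big],
\end{equation}
where $C$ does not depend on $j$. On a compact manifold one may take $\chi=1$, and all errors vanish. We use repeatedly that $u$ and $1/u$ are bounded, and that
\begin{equation}\label{cs}
\Gamma u\le\Theta,\qquad |\Gamma_G(u,\chi)|\le eg,\qquad |\Gamma(u,\chi)|\le eg,\qquad g^2|\Gamma(u,\chi)|\le e\,\Theta g .
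\end{equation}
On $\{\chi>0\}$, apply \eqref{self} with
\[
\xi=\frac{\sigma\,du}{2u}+\frac{d\chi}{2\chi}.
\]
Multiply by $\chi^2u^r$ and integrate. Note that $d\chi=0$ wherever $\chi=0$.

\textbf{Step 1: The curvature terms.} Integration by parts, the identity $\la du,J(du)\ra=\theta T$ and Assumption \ref{H} give
\begin{equation}\label{s1}
\begin{split}
\mathcal I\big[\Gamma_2^G(u)+\dv J(du)\big]\simeq{}&\mathcal I\Big[Lu\Big(L_Gu+r\frac{g^2}u\Big)\Big]-\frac r2\,\mathcal I\Big[\frac Pu\Big]-r\theta\,\mathcal I\Big[\frac Tu\Big]\\
&-\int\chi u^r\,\Gamma(\chi,\Gamma_Gu).
\end{split}
\end{equation}

\textbf{Step 2: The terms in $\xi$.} We have $[U,W]u=-T$ and $T'(du)du=3T$. Hence $\ell(du)=2P+2(2\theta-1)T$. Also $\mathfrak q(du)=4\Theta^2$. By \eqref{cs} and Assumption \ref{H},
\begin{equation}\label{s2}
\begin{split}
\mathcal I[\ell(\xi)+\mathfrak q(\xi)]\simeq{}&\sigma\,\mathcal I\Big[\frac Pu\Big]+\sigma(2\theta-1)\,\mathcal I\Big[\frac Tu\Big]+\sigma^2\,\mathcal I\Big[\frac{\Theta^2}{u^2}\Big]\\
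&+\int\chi u^r\,\Gamma(\chi,\Gamma_Gu)+\frac12\int u^r\,[U,W](\chi^2).
\end{split}
\end{equation}
After integration by parts, the last term equals
\[
\int\chi\Big[\dv(u^rW)\,\Gamma(u,\chi)-\dv(u^rU)\,\Gamma_G(u,\chi)\Big].
\]
Here $|\dv(u^rU)|\le C(|Lu|+\Theta)$. Since $\cN_Qu$ is bounded and $L_G=L_Q-\varepsilon L$, we also have $|\dv(u^rW)|\le C(1+|Lu|+g^2)$. By \eqref{cs}, the last term in \eqref{s2} is $\simeq0$.

\textbf{Step 3: Cancellation.} Add \eqref{s1} and \eqref{s2}. The terms containing $\Gamma(\chi,\Gamma_Gu)$ cancel. The coefficient of $\mathcal I[T/u]$ is $\sigma(2\theta-1)-r\theta=0$. The coefficient of $\mathcal I[P/u]$ is $\sigma-r/2=-q$. Another integration by parts gives
\[
-\mathcal I\Big[\frac Pu\Big]\simeq\mathcal I\Big[Lu\,\frac{g^2}u\Big]-(1-r)\,\mathcal I\Big[\frac{\Theta^2}{u^2}\Big].
\]
Thus the integrated form of \eqref{self} is
\begin{equation}\label{s3}
\int\chi^2\,Lu\;\cN_Gu\ge\kappa\,\mathcal I[g^2]+\mu\,\mathcal I\Big[\frac{\Theta^2}{u^2}\Big]-\mathrm{Err}.
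\end{equation}

\textbf{Step 4: Removing the cutoff.} Young's inequality and $\Gamma u\le\Theta$ give
\[
\int\chi^2\,Lu\;\cN_Au\ge\frac12\,\mathcal I[(Lu)^2]-\frac{(q+r)^2}2\,\mathcal I\Big[\frac{\Theta^2}{u^2}\Big].
\]
Add $\varepsilon$ times this inequality to \eqref{s3}. We obtain
\[
\int\chi^2\,Lu\;\cN_Qu\ge\kappa\,\mathcal I[g^2]+\frac\mu2\,\mathcal I\Big[\frac{\Theta^2}{u^2}\Big]+\frac\varepsilon2\,\mathcal I[(Lu)^2]-\mathrm{Err}.
\]
By \eqref{mu} and Young's inequality, the second and third terms on the right absorb the parts of \eqref{err} that contain $\Theta$ and $Lu$. Hence
\[
-\int\chi_j^2\,\Gamma(u,\cN_Qu)-2\int\chi_j\,\cN_Qu\;\Gamma(u,\chi_j)\ge\kappa\int\chi_j^2u^rg^2-C\int e_j(1+g^2).
\]
Since $u$ is admissible, dominated convergence applies to every term as $j\to\infty$. This proves the lemma.\qed

\section{Further discussions on optimal constants}\label{sec:sharp}
\subsection{Proof of Theorem \ref{thm3}}
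Since $K_2>0$, the horizontal bundle is bracket generating and $n\ge2$. We verify \eqref{diss} for $p\in(1,2)$, with
\[
r=0,\qquad Q=\Big(1-\frac1n\Big)A+\nu Z,\qquad \nu=\frac{3K_2}{4\lambda}.
\]
Let $u>0$ be smooth and put $q=p-1$. Let $\nabla_H$ and $\nabla_V$ be the horizontal and vertical gradients. At the centre $x$ of a normal frame, define
\begin{gather*}
H_{ij}=\tfrac12(X_iX_j+X_jX_i)u,\qquad Y_j=\nabla_VX_ju-q\,\frac{X_ju}u\,\nabla_Vu,\\
\mathcal S=2\sum_{i,j}X_iu\;F_{ji}X_ju,\qquad \mathcal T=\sum_{i,j}(F_{ij}u)^2 .
\end{gather*}
The trace of $H$ is $Lu$, and we let $H^\circ$ be its trace-free part. The tensor $H$ and the scalars $\mathcal S$, $\mathcal T$ and $\sum_j|Y_j|^2$ do not depend on the normal frame.

\textbf{Step 1: Bochner identities.} These are known (see \cite{BG,BK,BY}), and we derive the form we need. The leaves are totally geodesic and the metric is bundle-like. So $\mathcal L_{X_i}Z=0$, and the $\delta_i$ are the divergences on the local leaf space. In particular, the $\delta_i$ are constant along leaves. Formulas \eqref{leib} and \eqref{G2} hold with $Z$ in place of $G$, and give
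\begin{equation}\label{vert}
\Gamma_2^Z(u)=\sum_j|\nabla_VX_ju|^2,\qquad \Gamma(u,\Gamma_Zu)=2\sum_jX_ju\,\la\nabla_Vu,\nabla_VX_ju\ra .
\end{equation}
Next,
\[
\Gamma_2^A(u)=\sum_{i,j}(X_jX_iu)^2+\sum_iX_iu\,[L,X_i]u .
\]
At $x$, the first sum is $|H|^2+\frac14\mathcal T$. In the second sum, the $\delta_j$ and the horizontal parts of the brackets contribute $\mathrm{Ric}_H$, by the Riemannian Bochner formula on the leaf space. The vertical parts contribute $\sum_j(2F_{ji}X_j+[X_j,F_{ji}])$ to $[L,X_i]$. By the Yang--Mills condition,
\[
\Gamma_2^A(u)=|H|^2+\mathrm{Ric}_H(\nabla_Hu,\nabla_Hu)+\tfrac14\mathcal T+\mathcal S .
\]
The same condition shows that the global vector field $\sum_{i,j}(F_{ji}u)(X_iu)X_j$ has divergence $\frac12(\mathcal S+\mathcal T)$. Following Baudoin and Kim \cite{BK}, we add this divergence before integrating. Since $\int\Gamma_2^A(u)=\int(Lu)^2$, we get
\begin{equation}\label{hor}
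\Big(1-\frac1n\Big)\int(Lu)^2\ge\int\Big(|H^\circ|^2+K_1\Gamma u+\frac34K_2\,\Gamma_Zu+\frac32\mathcal S\Big).
\end{equation}

\textbf{Step 2: The horizontal part of the flow.} We have $\Gamma(u,\Gamma u)=2H(\nabla_Hu,\nabla_Hu)$. With $\beta=q(n-1)/(n+2)\in[0,1]$, integration by parts gives
\[
\Big(1-\frac1n\Big)q\int Lu\,\frac{\Gamma u}u=\beta\int\Big(\frac{(\Gamma u)^2}{u^2}-\frac{2H^\circ(\nabla_Hu,\nabla_Hu)}u\Big)\ge-\int|H^\circ|^2 .
\]
Adding \eqref{hor}, we find
\begin{equation}\label{hor2}
\Big(1-\frac1n\Big)\int Lu\;\cN_Au\ge\int\Big(K_1\Gamma u+\frac34K_2\,\Gamma_Zu+\frac32\mathcal S\Big).
\end{equation}

\textbf{Step 3: The vertical part of the flow.} By \eqref{vert} and integration by parts,
\begin{equation}\label{ver2}
\int Lu\Big(L_Zu+q\frac{\Gamma_Zu}u\Big)=\int\sum_j|Y_j|^2+q(1-q)\int\frac{\Gamma u\;\Gamma_Zu}{u^2}\ge\int\sum_j|Y_j|^2 .
\end{equation}
Since $F_{ij}$ is skew, $\mathcal S=2\sum_j\la\sum_iX_iu\,F_{ji},Y_j\ra$. Therefore
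\[
\frac32\mathcal S+\nu\sum_j|Y_j|^2\ge-\frac{9K_3}{4\nu}\,\Gamma u .
\]
Adding $\nu$ times \eqref{ver2} to \eqref{hor2} gives
\[
-\int\Gamma(u,\cN_Qu)\ge\Big(K_1-\frac{9K_3}{4\nu}\Big)\int\Gamma u+\frac34K_2\int\Gamma_Zu=\lambda\int\Gamma_Qu .
\]
Proposition \ref{prop:flow}, continuity in $p$ and Lemma \ref{lem:decay} complete the proof.\qed

\subsection{Optimality of the exponent}
\begin{prop}\label{prop:opt}
Let $\theta\ne\frac12$ and $\kappa=(2-p_\theta)/4$. There is a family of diffusions on $\R$, each satisfying $\mathbf C_\theta(\kappa)$ and Assumption \ref{H}, with the following property. If $p\in[1,2]$ and $\mathbf B_p(\lambda)$ holds for the whole family, then $\lambda\le(2-p)/4$.

Hence Theorem \ref{thm2} fails for $p>p_\theta$, and its hypotheses give no positive lower bound on the log-Sobolev constant in terms of $\theta$ and $\kappa$.
\end{prop}

\begin{proof}
Take $a=\partial_x$, $z=\sqrt{s-1}\,\partial_x$ and $\pi\propto e^{-V}$. Put $\vartheta=2\theta-1$ and $\gamma=2-p_\theta=\vartheta^2/(1+\vartheta^2)$. Let $s=c\exp\big(2\vartheta Y/(1+\vartheta^2)\big)$, where $Y'$ has compact support and $c$ is so large that $s>1$. Then Assumption \ref{H} holds for $J_\theta$. Completing the square in \eqref{bochner} gives
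\begin{equation}\label{1d}
\begin{split}
\Gamma_2^G(f)+\dv J_\theta(df)&\ge\Big[V''+\big(\tfrac12-\theta\big)\frac{Ls}s-(1-\theta)^2\frac{s'^2}{s^2}\Big]\Gamma_Gf\\
&=\big[V''-\gamma\,(Y''-V'Y'+Y'^2)\big]\,\Gamma_Gf .
\end{split}
\end{equation}
For $R>0$, choose $V=\log\cosh x+\Psi$ and $Y'=\frac12\zeta\tanh x$. Here $\Psi$ is smooth, even and convex, vanishes on $[-R,R]$, and has $\Psi''\ge1$ for $|x|\ge R+1$. The function $\zeta\in C_c^\infty(\R)$ is even, non-increasing on $[0,\infty)$, and equal to $1$ on $[-R-1,R+1]$. The last bracket in \eqref{1d} is then at least
\[
\Psi''+\tfrac12\sech^2x+\tfrac\gamma4\,\zeta\tanh^2x\ge\tfrac\gamma4=\kappa .
\]

Suppose that $\mathbf B_p(\lambda)$ holds for every $R$. Letting $R\to\infty$, it holds on $C_c^\infty(\R)$ for the probability density proportional to $\sech x$. Test it on $u_k=k^{-1/2}e^{x/2}\varphi(x/k)$, where $0\ne\varphi\in C_c^\infty(1,2)$. As $k\to\infty$, the norm $\|u_k\|_2$ has a positive limit, and $\cE(u_k)/\|u_k\|_2^2\to\frac14$. Moreover $\|u_k\|_p\to0$ for $p<2$, and $\Ent(u_k^2)\to\infty$. This gives $\lambda\le(2-p)/4$ for every $p\in[1,2]$.
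\end{proof}

\begin{rem}
The last bracket in \eqref{1d} equals $V''-\gamma\,e^{-Y}Le^Y$. So in this elliptic example, the curvature condition bounds the spectrum of $-\gamma L+V''$ from below. This is the criterion of Dolbeault, Nazaret and Savar\'e \cite{DNS}, and the exponent $2/p_\theta$ agrees with theirs.
\end{rem}

\begin{rem}
In Proposition \ref{prop:opt}, the field $z$ is parallel to $a$. In Proposition \ref{prop:heis}, the pair $(a,z)$ is a frame, but the auxiliary metric is incomplete. We do not know whether $\mathbf C_1(\kappa)$ bounds the horizontal log-Sobolev constant from below when $T\ne0$, the pair $(a,z)$ is a frame, and Assumption \ref{H} holds.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BE} Bakry, D.; \'Emery, M. Diffusions hypercontractives. In \emph{S\'eminaire de Probabilit\'es XIX}; Springer, 1985; pp. 177--206.
\bibitem{BGL} Bakry, D.; Gentil, I.; Ledoux, M. \emph{Analysis and Geometry of Markov Diffusion Operators}; Springer, 2014.
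\bibitem{BB} Baudoin, F.; Bonnefont, M. Log-Sobolev inequalities for subelliptic operators satisfying a generalized curvature dimension inequality. \emph{J. Funct. Anal.} \textbf{2012}, \emph{262}, 2646--2676.
\bibitem{BG} Baudoin, F.; Garofalo, N. Curvature-dimension inequalities and Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries. \emph{J. Eur. Math. Soc.} \textbf{2017}, \emph{19}, 151--219.
\bibitem{BK} Baudoin, F.; Kim, B. The Lichnerowicz--Obata theorem on sub-Riemannian manifolds with transverse symmetries. \emph{J. Geom. Anal.} \textbf{2016}, \emph{26}; arXiv:1403.2453.
\bibitem{BY} Baudoin, F.; Yang, G. Sub-Laplacian generalized curvature dimension inequalities on Riemannian foliations. \textbf{2026}, arXiv:2601.02035.
\bibitem{Be} Beckner, W. A generalized Poincar\'e inequality for Gaussian measures. \emph{Proc. Amer. Math. Soc.} \textbf{1989}, \emph{105}, 397--400.
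\bibitem{Besse} Besse, A.L. \emph{Einstein Manifolds}; Springer, 1987.
\bibitem{CMS} Caputo, P.; M\"unch, F.; Salez, J. Entropy and curvature: beyond the Peres--Tetali conjecture. \emph{Trans. Amer. Math. Soc.} \textbf{2025}, \emph{378}.
\bibitem{CLZ} Christ, M.; Liu, H.; Zhang, A. Sharp Hardy--Littlewood--Sobolev inequalities on quaternionic Heisenberg groups. \emph{Nonlinear Anal.} \textbf{2016}, \emph{130}; and Sharp Hardy--Littlewood--Sobolev inequalities on the octonionic Heisenberg group. \emph{Calc. Var. Partial Differential Equations} \textbf{2016}, \emph{55}.
\bibitem{DEL} Dolbeault, J.; Esteban, M.J.; Loss, M. Nonlinear flows and rigidity results on compact manifolds. \emph{J. Funct. Anal.} \textbf{2014}, \emph{267}, 1338--1363.
\bibitem{DNS} Dolbeault, J.; Nazaret, B.; Savar\'e, G. On the Bakry--Emery criterion for linear diffusions and weighted porous media equations. \emph{Commun. Math. Sci.} \textbf{2008}, \emph{6}, 477--494.
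\bibitem{FL} Feng, Q.; Li, W. Entropy dissipation for degenerate stochastic differential equations via sub-Riemannian density manifold. arXiv:1910.07480.
\bibitem{FL2} Feng, Q.; Li, W. Hypoelliptic entropy dissipation for stochastic differential equations. arXiv:2102.00544.
\bibitem{FrL} Frank, R.L.; Lieb, E.H. Sharp constants in several inequalities on the Heisenberg group. \emph{Ann. of Math.} \textbf{2012}, \emph{176}, 349--381.
\bibitem{GJLL} Gao, L.; Junge, M.; LaRacuente, N.; Li, H. Relative entropy decay and complete positivity mixing time. arXiv:2209.11684.
\bibitem{Ho} H\"ormander, L. Hypoelliptic second order differential equations. \emph{Acta Math.} \textbf{1967}, \emph{119}, 147--171.
\bibitem{ISV} Imbert, C.; Silvestre, L.; Villani, C. On the monotonicity of the Fisher information for the Boltzmann equation. arXiv preprint, \textbf{2024}.
\bibitem{LY} Li--Yau inequalities on Dirichlet spaces. \textbf{2026}, arXiv:2612.09973.
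\bibitem{MOW} Ma, X.-N.; Ou, Q.; Wu, T. Jerison--Lee identities and semi-linear subelliptic equations on CR manifolds. arXiv preprint, \textbf{2023}.
\bibitem{MMS} Matthes, D.; McCann, R.J.; Savar\'e, G. A family of nonlinear fourth order equations of gradient flow type. \emph{Comm. Partial Differential Equations} \textbf{2009}, \emph{34}, 1352--1397.
\bibitem{RS} Runst, T.; Sickel, W. \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}; de Gruyter, 1996.
\end{thebibliography}

\end{document}
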